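# Exact Cramér Type Moderate Deviations for General Self-normalized Sums under an Optimal Linking Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_i,Y_i)$ be independent random vectors, $S_n=\sum X_i$ and $V_n^2=\sum Y_i^2$. Gao, Shao and Shi approximated $P(S_n\ge xV_n+c)$ up to an undetermined exponential factor, assuming third moments and an exponential moment linking $X_i$ to $Y_i$. We obtain the exact asymptotics under second moments, with the exponential moment replaced by a smaller functional that is always finite. For arrays with i.i.d. rows, the resulting linking condition is necessary and sufficient on open cones of thresholds. Moreover, the exact expansion holds throughout the interior of the set of thresholds at which the normal approximation is correct on the logarithmic scale. For i.i.d. sequences we characterize every zone $x=o(n^\alpha)$, $0<\alpha\le1/2$, by one joint tail condition.

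*Keywords:* moderate deviation, self-normalized sums, saddlepoint approximation, Linnik zones.

## 1. Introduction

Consider independent random vectors $(X_1,Y_1),\dots,(X_n,Y_n)$, scaled so that
$$EX_i=0,\qquad \sum_{i=1}^nEX_i^2=\sum_{i=1}^nEY_i^2=1, \tag{1.1}$$
and put $S_n=\sum X_i$, $V_n^2=\sum Y_i^2$. The general self-normalized sum $S_n/V_n$ is the standardized sum when the $Y_i$ are constants. It is a monotone function of Student's statistic when $Y_i=X_i$. We study
$$p(x,c)=P(S_n\ge xV_n+c),$$
and write $z=x+c$, $\bar x=1+x$ and $\bar\Phi=1-\Phi$ throughout.

The two special cases require very different assumptions. For standardized sums one needs the condition of Cramér (1938) or its subexponential versions; see Ibragimov and Linnik (1971) and Nagaev (1979). Necessary and sufficient conditions on the logarithmic scale are due to Ledoux (1992) and Eichelsbacher and Löwe (2003). For $Y_i=X_i$, low moments suffice (Shao, 1997; Jing, Shao and Wang, 2003). Wang (2011) identified the skewness correction, which Sang and Ge (2017) refined under stronger moment assumptions. For the i.i.d. case with $Y_i=X_i$, saddlepoint approximations and exact large deviations were obtained by Jing, Shao and Zhou (2004), Zhou and Jing (2006) and Borovkov (2025). Recent work treats maxima of partial sums (Liu, Shao, Shi and Xu, 2026) and weak dependence (Jirak, 2026).

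For general pairs, the strongest result known to us is Theorem 2.1 of Gao, Shao and Shi (2022). Let $L_{3,n}=\sum E(|X_i|^3+|Y_i|^3)$ and $\phi(u)=\min(|u|^3,u^4)$. For $c_0\ge0$ let
$$\delta_x=\sum E[\phi(\bar xX_i)+\phi(\bar xY_i)],\qquad r_x=\sum E\Big[\exp\min\Big\{\frac{X_i^2}{Y_i^2+c_0EY_i^2},2xX_i\Big\};\ \bar x|X_i|>1\Big],$$
$$\Psi_x^*=\exp\Big\{\frac{z^3}6\sum EX_i^3-\frac{xz^2}2\sum EX_iY_i^2\Big\}.$$
They proved that
$$p(x,c)=\bar\Phi(z)\,\Psi_x^*\,e^{O(\delta_x+r_x)}\{1+O(\bar xL_{3,n})\},\qquad |c|\le x/5. \tag{1.2}$$
Their hypotheses are that $\bar xL_{3,n}$, $(\delta_x+r_x)/x^2$ and each summand of $r_x$ lie below a small absolute constant, and that
$$x\max_i(E|X_i|^3+E|Y_i|^3)^{1/3}\le\min\{1/4,\,1/(2\sqrt{c_0})\}. \tag{1.3}$$

Two questions remain. First, the factor $e^{O(\delta_x+r_x)}$ is undetermined, so even for bounded i.i.d. vectors (1.2) is an asymptotic equivalence only for $x=o(n^{1/4})$. Second, it is not clear how strongly $Y_i$ must control $X_i$. For instance, $r_x$ is infinite for a standardized sum with a stretched exponential tail, although the normal approximation then holds in a power zone.

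We answer both questions. Theorem 2.1 removes the undetermined factor and replaces $r_x$ by a smaller functional. Theorems 2.2 and 2.3 give the converse results.

Our rate function has the min–max form of Shao (1997), and truncated generating functions go back at least to Feller (1969). Combining the conjugate method with a randomized concentration inequality follows Shao and Zhou (2016) and Gao, Shao and Shi (2022). The main new ingredient is a subadditive function measuring the joint effect of any number of large observations.

Section 2 states the main results and Section 3 applies them to i.i.d. sequences. Section 4 proves the theorems, using four propositions established in the Appendix.

## 2. Main Results

### 2.1. The exact expansion

Let $x,z>0$ and $\beta=z/x$. For $u\in\mathbb R$ and $q\ge0$ define
$$G(u,q)=\tfrac12\big\{z^2-(x\sqrt{1+q}+c-u)_+^2\big\},\qquad g(u,q)=\sup_{k\in[1,\infty)}\frac{G(ku,kq)_+}{k}.$$
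Thus $G$ is the gain in the Gaussian exponent caused by one observation $(X_i,Y_i^2)=(u,q)$, and $g$ is the best gain per observation when that value is repeated. Lemma 4.1 shows that
$$0\le g(u,q)\le\min\Big\{\max(\beta,\beta^2)\frac{u_+^2}{2q},\ zu_+,\ \frac{z^2}2\Big\}, \tag{2.1}$$
where the first entry is omitted if $q=0$. For $c=0$ and $u>0$,
$$g(u,q)=\begin{cases}u^2/(2q),&u\le xq/\sqrt{1+q},\\ G(u,q),&\text{otherwise.}\end{cases} \tag{2.2}$$

With $\psi(u)=\min(u^2,|u|^3)$ and a parameter $\theta>0$, put
$$\Lambda=\sum E[\psi(\bar xX_i)+\psi(\bar xY_i)],\qquad \rho=\sum E\big[e^{\theta g(X_i,Y_i^2)};\ \bar xX_i>1\big],\qquad \varepsilon=\frac{\Lambda+\rho}{\bar x^2}.$$
These are finite under (1.1) alone. The correction factor is $\Psi=\exp(z^2/2-I)$, where
$$I=\inf_{b>0}\sup_{t\ge0}\Big\{t\Big(c+\frac{xb}2\Big)-\sum_{i=1}^n\log E\exp\Big(t(X_i\wedge1)-\frac{tx}{2b}Y_i^2\Big)\Big\}.$$

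**Theorem 2.1.** *Assume (1.1), and let $\theta>1$ and $D\ge1$. There are $c_1,A>0$, depending only on $\theta$ and $D$, with the following property. If $x>0$,*
$$D^{-1}\le z/x\le D,\qquad x^2\max_iEY_i^2\le D, \tag{2.3}$$
*and $\varepsilon\le c_1$, then $|\log\Psi|\le A\bar x^2\varepsilon$ and*
$$\Big|\frac{P(S_n\ge xV_n+c)}{\bar\Phi(x+c)\,\Psi}-1\Big|\le A\varepsilon. \tag{2.4}$$

Note that $\varepsilon\le\bar xL_{3,n}+\rho/\bar x^2$. The order $\bar xL_{3,n}$ cannot be improved: for scaled random signs, $\rho\le A\Lambda$, $\Psi$ is continuous in $x$, and the tail has jumps of relative size comparable to $\bar x/\sqrt n$.

**Corollary 2.1.** *If in addition $L_{3,n}<\infty$, then*
$$p(x,c)=\bar\Phi(z)\,\Psi_x^*\exp\{O(\delta_x+\rho+\bar xL_{3,n})\}.$$

**Remark 2.1.** Suppose that $|c|\le x/5$ and (1.3) holds, and take $\theta=5/4$. By (2.1), $\theta g\le\min(0.9u^2/q,\,1.5xu)$ for $u>0$. Let $a=c_0EY_i^2\le1/(4x^2)$. If $q\ge9a$, then $0.9u^2/q\le u^2/(q+a)$. If $q<9a$, then $u^2/(q+a)\ge0.4x^2u^2\ge1.5xu-2$. Hence $\rho\le e^2r_x$, and Corollary 2.1 contains (1.2). Under the hypotheses of (1.2), formula (2.4) has relative error $O(\bar xL_{3,n}+r_x/\bar x^2)$. The term $\delta_x$ has disappeared, and $r_x$ is divided by $\bar x^2$.

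### 2.2. Necessary and sufficient conditions

In this subsection the vectors $(X_i,Y_i)$, $i\le n$, are i.i.d. and satisfy (1.1), with a law that may depend on $n$. Fix $x_n\to\infty$ and assume the Lindeberg condition
$$nE\big[X_1^2+Y_1^2;\ x_n(|X_1|+|Y_1|)>\epsilon\big]\to0\quad\text{for every }\epsilon>0. \tag{2.5}$$
For a scaled i.i.d. sequence it holds whenever $x_n=o(\sqrt n)$.

A point $\omega\in(0,\infty)^2$ specifies the thresholds $x=\omega_1x_n$ and $z=\omega_2x_n$. Call it

- a *Gaussian point* if $\log p(x,c)\sim-z^2/2$;
- a *Cramér point* if $p(x,c)\sim\bar\Phi(z)\Psi$ and $\log\Psi=o(z^2)$.

Every Cramér point is Gaussian. The following converse assumes no relation between $X_i$ and $Y_i$.

**Theorem 2.2.** *If $\omega'$ is a Gaussian point, then every $\omega$ with $\omega_1>\omega_1'$ and $\omega_2<\omega_2'$ is a Cramér point. In particular, the sets of Gaussian and Cramér points have the same interior.*

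**Theorem 2.3.** (a) *Let $\kappa\ge1$. All points with $\omega_2<\kappa\omega_1$ are Cramér points if and only if, for all $0<\vartheta<\kappa^2/2$ and $M>0$,*
$$nE\Big[\exp\min\Big\{\vartheta\frac{X_1^2}{Y_1^2},\ Mx_nX_1,\ Mx_n^2\Big\};\ x_nX_1>1\Big]=o(x_n^2). \tag{2.6}$$
(b) *Suppose that $\log P(S_n\ge ax_nV_n)\sim-a^2x_n^2/2$ for all $0<a\le1$. Then, at $x=x_n$ and $c=0$, we have $\varepsilon\to0$ for every $\theta<1$.*

For the range $|c|<x/5$ of (1.2), the critical coefficient of $X_1^2/Y_1^2$ is therefore $18/25$. Part (b) shows that the function $g$ itself is optimal for $S_n/V_n$. The condition $\varepsilon\to0$ with some $\theta>1$ gives exact asymptotics, while with every $\theta<1$ it is necessary even for logarithmic asymptotics. The boundary cannot be included.

**Example 2.1.** Let $x=x_n=n^{1/10}$ and $c=0$. Let $(X_1,Y_1)=(\pm(x^3+2x),x^2)$ with probability $e^{-x^2/2}/n$, and $(\pm\sigma_1,\sigma_2)$ otherwise. The signs are symmetric, and $\sigma_j\sim n^{-1/2}$ are determined by (1.1). Then (2.5) holds, and $\varepsilon\to0$ for $\theta=1$, since $g\le x^2/2$. We verify in Section 4.2 that $\Psi\to1$ and $p(x,0)\asymp e^{-x^2/2}$. Hence $(1,1)$ is Gaussian but not Cramér, and Theorem 2.1 is false for $\theta=1$.

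## 3. Applications to I.I.D. Random Vectors

Let $EX=0$ and $EX^2=EY^2=1$, and let $(X_i,Y_i)$ be independent copies of $(X,Y)/\sqrt n$. Fix $\kappa\ge1$ and $0<\alpha\le1/2$, and put $\nu=4\alpha/(1+2\alpha)$. Say that $T(r,\vartheta)$ holds if, for some $C,d>0$,
$$P(X>y,\ X>m|Y|)\le Cy^{-r}\exp\{-\min(\vartheta m^2,dy^\nu)\}\qquad\text{for all }y,m>0.$$

**Theorem 3.1.** *The following are equivalent. In* (i) *and* (ii)*, $x=x_n\to\infty$ ranges over all sequences with $x_n=o(n^\alpha)$, and $z/x$ over all constants in $(0,\kappa)$.*

(i) $\log p(x,c)\sim-z^2/2$.

(ii) $p(x,c)\sim\bar\Phi(z)\Psi$ *and* $\log\Psi=o(z^2)$.

(iii) $T(2,\vartheta)$ *holds for all* $0<\vartheta<\kappa^2/2$.

**Theorem 3.2.** *Suppose that $E|X|^3+E|Y|^3<\infty$ and that $T(3,\vartheta)$ holds for some $\vartheta>\kappa^2/2$. Then there is $d_0>0$ such that, for large $n$,*
$$p(x,c)=\bar\Phi(z)\,\Psi\,\Big\{1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big\}$$
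*uniformly for $0<x\le d_0n^\alpha$ and $\kappa^{-1}\le z/x\le\kappa$.*

For $Y=1$, condition (iii) says that $E\exp(dX_+^\nu)<\infty$ for some $d>0$. This is Linnik's one-sided condition, and Cramér's when $\alpha=1/2$. For $Y=X$, condition (iii) always holds.

## 4. Proofs

We write $S=S_n$ and $V=V_n$. The letter $A$ denotes positive constants that depend only on the fixed parameters and may change between occurrences.

### 4.1. Properties of the function $g$

For $b>0$ put
$$z_b=z+\frac{x(b-1)^2}{2b},\qquad y_b=\sqrt{z_b^2-z^2},\qquad t_b=z_b-y_b=\frac{z^2}{z_b+y_b},$$
$$w_b(u,q)=u-\frac{xq}{2b},\qquad \gamma_b(w)=\tfrac12\{z^2-(z_b-w)_+^2\}.$$
Since $2\sqrt{1+q}=\min_b\{b+(1+q)/b\}$,
$$G=\max_{b>0}\gamma_b(w_b),\quad\text{with the maximum attained at }b=\sqrt{1+q}. \tag{4.1}$$
The function $\gamma_b$ is concave and nondecreasing, with tangent $w\mapsto t_bw$ at $y_b$, and
$$t_bw-\tfrac12(w-y_b)^2\le\gamma_b(w)\le t_bw. \tag{4.2}$$
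Replacing both $x$ and $z$ by $x\wedge z$ shows that $z_b+y_b\ge(x\wedge z)b$. Thus
$$\frac{z^2}{2z_b}\le t_b\le\frac{z^2}{z_b}\le z,\qquad bt_b\le\max(\beta,\beta^2)x,\qquad \lim_{b\to\infty}bt_b=\beta^2x. \tag{4.3}$$
Define $h=\sup_{b>0}t_b(w_b)_+$. As $t_1=z$, it suffices to take $b\ge1$.

**Lemma 4.1.** (a) *We have $g\le h$, and (2.1) holds. If $0<\eta\le1/2$ and $u\le\eta z$, then $g\ge(1-\eta)h$.*

(b) $g(\sum u_j,\sum q_j)\le\sum g(u_j,q_j)$.

(c) *Let $\theta>1$, $0<\eta'\le1$ and $D^{-1}\le\beta\le D$. There is $\zeta=\zeta(\theta,\eta',D)\in(0,1]$ such that $G\le\theta g-\zeta z^2$ whenever $u\ge\eta'z$ or $q\ge\eta'$.*

(d) *If $c=0$ and $u>0$, then (2.2) holds and $g=\max_{0\le a\le1}G^{(a)}$, where $G^{(a)}$ is $G$ with $x$ replaced by $ax$.*

*Proof.* (a) The upper bounds follow from (4.1)–(4.3). For the lower bound, let $w=w_b(u,q)>0$. If $w\le y_b$, the choice $k=y_b/w$ gives $g\ge t_bw$. Otherwise $y_b<w\le\eta z$, so $t_b\ge z/2$. Then (4.2) gives $g\ge t_bw-w^2/2\ge(1-\eta)t_bw$.

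(b) Fix $b$ and $k\ge1$. Let $w_j=w_b(u_j,q_j)$ and $W=\sum(w_j)_+$. If $W=0$, then $\gamma_b(k\sum w_j)\le0$. Otherwise put $k_j=kW/w_j\ge1$ for $w_j>0$. Then
$$\frac{\gamma_b(k\sum w_j)}k\le\frac{\gamma_b(kW)}k=\sum_{w_j>0}\frac{\gamma_b(k_jw_j)}{k_j}\le\sum g(u_j,q_j).$$

(c) Let $0<\zeta_1<\eta'/8$. If $g\ge\zeta_1z^2$, then $G\le g\le\theta g-(\theta-1)\zeta_1z^2$.

Suppose $g<\zeta_1z^2$, and take $b=\sqrt{1+q}$, $w=w_b$. Then $w<z_b$. If $w>0$, the choice $k=z_b/w$ gives $g\ge z^2w/(2z_b)$. So $w\le2\zeta_1z_b$ in all cases. If $q<\eta'/D$, then $u\ge\eta'z$, whence $w\ge\eta'z/2$ and $z_b\le2z$, a contradiction. Therefore $q\ge\eta'/D$, and $z_b\ge(1+\zeta_2)z$ with $\zeta_2=\zeta_2(\eta',D)>0$. For small $\zeta_1$ we get $2G\le z^2-(1-2\zeta_1)^2z_b^2\le-\zeta_2z^2$.

(d) The function $k\mapsto G(ku,kq)/k$ equals $xu\sqrt{1+kq}-ku^2/2-x^2q/2$ while $ku\le x\sqrt{1+kq}$, and $x^2/(2k)$ afterwards. It increases while $\sqrt{1+kq}<xq/u$ and then decreases. Likewise, $a\mapsto G^{(a)}$ increases while $axq<u\sqrt{1+q}$ and then decreases. The value at either turning point is $u^2/(2q)$. ∎

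### 4.2. Proof of Theorem 2.1

We may assume $\theta\le2$. Fix $\eta\in(0,1/2]$ with $\theta(1-\eta)>1$. Constants may depend on $\eta$, and $c_1$ is chosen last. Put
$$\hat X_i=X_i\wedge\max(1,\eta z),\qquad \hat S=\sum\hat X_i.$$
Let $\hat\rho\le\rho$ be $\rho$ computed from the $\hat X_i$, and set $\Delta=\Lambda+\hat\rho$ and $\hat\varepsilon=\Delta/\bar x^2$. Define
$$K(t,s)=\sum\log Ee^{t\hat X_i-sY_i^2},\qquad f(t,b)=t\Big(c+\frac{xb}2\Big)-K\Big(t,\frac{tx}{2b}\Big).$$
Let $P_{t,s}$ have density $\exp\{t\hat S-sV^2-K(t,s)\}$ with respect to $P$. The vectors remain independent under $P_{t,s}$.

The following propositions assume (2.3) and $\hat\varepsilon\le c_1$.

**Proposition 4.1.** *If $z<1/\eta$, then $\log\Psi=O(\hat\varepsilon)$. Both $p(x,c)$ and $P(\hat S\ge xV+c)$ equal $\bar\Phi(z)+O(\hat\varepsilon)$.*

**Proposition 4.2.** *If $z\ge1/\eta$, there are $t=z(1+O(\hat\varepsilon))$ and $b=1+O(\hat\varepsilon)$ such that, with $s=tx/(2b)$,*
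$$E_{t,s}\hat S=xb+c,\qquad E_{t,s}V^2=b^2,\qquad I=f(t,b)+O(\hat\varepsilon)=z^2/2+O(\Delta).$$

**Proposition 4.3.** *There is a constant $\eta_3\in(0,\eta]$ such that, for $z\ge1/\eta$,*
$$P(\hat S\ge xV+c)\ge(1-A\hat\varepsilon)\bar\Phi(z)\Psi,\qquad P(\hat S\ge xV+c,\ |V^2-1|\le\eta_3)\le(1+A\hat\varepsilon)\bar\Phi(z)\Psi.$$

**Proposition 4.4.** *If $z\ge1/\eta$, then*
$$P\big(\hat S\ge xV+c,\ \text{and }\max_i\hat X_i\ge\eta z\text{ or }|V^2-1|>\eta_3\big)\le A\hat\varepsilon\,\bar\Phi(z)\Psi.$$
*If $\varepsilon\le c_1$, the same holds with all hats removed.*

For $z<1/\eta$, Proposition 4.1 gives (2.4). For $z\ge1/\eta$, note that $S\ge\hat S$, with equality unless $\max X_i>\eta z$. So (2.4) follows from Propositions 4.3 and 4.4. The bound on $\log\Psi$ is contained in Propositions 4.1 and 4.2. ∎

The same argument proves that, under (2.3) and $\hat\varepsilon\le c_1$ alone,
$$P(\hat S\ge xV+c)=\bar\Phi(z)\Psi\{1+O(\hat\varepsilon)\},\qquad \log\Psi=O(\Delta). \tag{4.4}$$

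*Verification of Example 2.1.* Here $\Lambda\to0$, and $\hat\rho\to0$ by (2.1). So (4.4) gives $\Psi\to1$ and $p(x,0)\le e^{-x^2/2}+2\bar\Phi(x)$. With probability asymptotic to $e^{-x^2/2}/2$, there is exactly one large observation and it is positive. Then $xV\le x^3+x$, so $S\ge xV$ unless the other summands total less than $-x$. Thus $p(x,0)\ge e^{-x^2/2}/3$ for large $n$. ∎

### 4.3. Proofs of Theorems 2.2 and 2.3

Condition (2.5) implies $x_n^2=o(n)$, and $\Lambda=o(x_n^2)$ at every $\omega$. It also gives
$$nP\big(x_n(|X_1|+|Y_1|)>\epsilon\big)=o(x_n^2)\qquad(\epsilon>0). \tag{4.5}$$
Since $g\le zu_+$, replacing $\bar xX_i>1$ by $x_nX_i>1$ changes $\rho$ and $\hat\rho$ only by $o(x_n^2)$.

Call $i$ a *jump* if $x_nX_i>1$. Let $N$ be the number of jumps, and let $U,Q$ be the sums of $X_i,Y_i^2$ over them. Let $\mathcal F$ be generated by the set of jumps and the corresponding vectors.

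**Lemma 4.2.** *Fix $\omega$ and write $G=G(U,Q)$. Uniformly on $\{N\le x_n^2\}$,*
$$1_{\{G\ge0\}}\,e^{G-z^2/2-o(z^2)}\le P(S\ge xV+c\mid\mathcal F)\le e^{\max(G,-z^2)-z^2/2+o(z^2)}.$$

*Proof.* Given $\mathcal F$, the other $n-N\sim n$ vectors are i.i.d., conditioned on $x_nX_i\le1$. Let $S',Q'$ be their sums of $X_i,Y_i^2$. Taylor's formula and (2.5) give, conditionally and for fixed $\lambda\ge0$,
$$x_n^{-2}\log Ee^{\lambda x_nS'}\to\lambda^2/2,\qquad x_n^{-2}\log Ee^{-\lambda x_n^2Q'}\to-\lambda. \tag{4.6}$$
Hence, for fixed $0<\delta<1$, we have $Q'\ge1-\delta$ outside an event of probability at most $e^{-2z^2}$. When $Q'\ge1-\delta$, the event $S\ge xV+c$ forces
$$S'\ge x\sqrt{1+Q}+c-U-x\delta.$$
Chernoff's bound, followed by $\delta\to0$, gives the upper estimate.

For the lower estimate, condition further on $x_n\max(|X_i|,|Y_i|)\le1$ for all remaining indices. By (4.5) this has probability $e^{-o(x_n^2)}$. Now (4.6) holds for all real $\lambda$. So $P(Q'>1+\delta)\le e^{-2z^2}$, and the Gärtner–Ellis theorem gives $x_n^{-2}\log P(S'\ge dx_n)\to-d^2/2$ for $d>0$. This yields the lower estimate. In both estimates, monotonicity gives uniformity over bounded values of the scaled threshold $d$. ∎

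At a Gaussian point, Lemma 4.2 implies
$$E\big[e^{G(U,Q)};\ G(U,Q)\ge0,\ N\le x_n^2\big]\le e^{o(x_n^2)}. \tag{4.7}$$

**Lemma 4.3.** *At a Gaussian point, for every $0<\delta<1/5$,*
$$nE\Big[\exp\big\{(1-5\delta)\min\big(h(X_1,Y_1^2),\,\delta^2z^2/2\big)\big\};\ x_nX_1>1\Big]=o(x_n^2).$$

*Proof.* Let $\ell_0=2\max(1,\omega_2^2)$, $\ell_0\le\ell\le\delta^2z^2/2$ and $b\ge1$. Put $J=\{t_bw_b\ge\ell\}$ and $\pi=P((X_1,Y_1^2)\in J)$. An observation in $J$ is a jump, since $t_b\le z$. Set
$$w=\ell/t_b,\qquad y=\max(y_b,\delta z_b),\qquad k=\lceil y/w\rceil.$$
By (4.3), $w\le\delta^2z_b$. Hence
$$\delta z^2/2\le t_by\le k\ell\le(1+\delta)t_by\le2z^2,$$
and $k\le x_n^2$. Also $\gamma_b(y)\ge(1-\delta)t_by$ by (4.2). This is immediate if $y=y_b$, and otherwise follows from $t_b\ge(1-\delta)z_b$.

Consider the event that $N=k$ and all jumps lie in $J$. On it, $G(U,Q)\ge\gamma_b(y)\ge(1-2\delta)k\ell$. Its probability is at least $(n\pi/k)^ke^{-o(x_n^2)}$. Since $k\ell\ge\delta z^2/2$, (4.7) gives, for large $n$ and uniformly in $b$ and $\ell$,
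$$n\pi\le x_n^2e^{-(1-3\delta)\ell}. \tag{4.8}$$

By continuity and the limit in (4.3), there is $r>1$, independent of $n$, such that $t_{b'}\ge(1-\delta)t_b$ for $1\le b\le b'\le rb$. Suppose $h(u,q)>\ell$ and $zu\le e^\ell$. Then $t_bw_b>\ell$ for some $b\ge1$, and (4.3) forces $b\le Ae^\ell$. Rounding $b$ up to a power $b'$ of $r$ gives $t_{b'}w_{b'}\ge(1-\delta)\ell$. There are at most $A\ell$ possible values of $b'$. By (4.8) and Chebyshev's inequality,
$$x_n^{-2}\,nP\big(h(X_1,Y_1^2)>\ell\big)\le A\ell e^{-(1-4\delta)\ell}+Ae^{-2\ell},\qquad 2\ell_0\le\ell\le\delta^2z^2/2.$$
Integrate the tail against $e^{(1-5\delta)\ell}$, and use (4.5) and dominated convergence. ∎

*Proof of Theorem 2.2.* Primes now refer to $\omega'$. Put $\mu=z/z'<1$ and $\lambda=1-x'/x>0$. Write
$$G=\tfrac12\{z^2-(z-v)_+^2\},\qquad v=u-x(\sqrt{1+q}-1).$$
The ratio $G_+/z$ is nondecreasing in both $v$ and $z$, and $v\le v'$. Therefore $G_+\le\mu G'_+$ and $g\le\mu h'$.

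Choose $\theta\in(1,2]$ and $\delta>0$ with $\theta\mu\le1-5\delta$. Then choose $\eta\le\delta^2/2$ with $\theta(1-\eta)>1$. For large $n$, (2.1) gives $g(\hat X_1,Y_1^2)\le\eta z^2$, so
$$\theta g(\hat X_1,Y_1^2)\le(1-5\delta)\min\{h'(X_1,Y_1^2),\,\delta^2z'^2/2\}.$$
By Lemma 4.3, $\hat\varepsilon\to0$. Thus (4.4) applies and $\log\Psi=o(z^2)$. Since $S\ne\hat S$ implies $U>\eta z$, it remains to show that for some $\zeta>0$,
$$P(S\ge xV+c,\ U>\eta z)\le e^{-z^2/2-\zeta z^2+o(z^2)}. \tag{4.9}$$

Evaluate $v,v',G,G'$ at $(U,Q)$ with $U>\eta z$. Then $v'=(1-\lambda)v+\lambda U$. If $v\le-\lambda\eta z/2$, then $G\le-\lambda\eta z^2/2$. Otherwise $v'\ge\lambda\eta z/2$, so $G'\ge\lambda\eta z^2/4$ and
$$G\le\mu G'\le G'-(1-\mu)\lambda\eta z^2/4.$$
Moreover, $P(N>x_n^2)\le(e\,EN/x_n^2)^{x_n^2}\le e^{-z^2}$ for large $n$, by (4.5). Now (4.9) follows from the upper bound of Lemma 4.2 at $\omega$ and (4.7) at $\omega'$. ∎

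*Proof of Theorem 2.3.* (a) Let $\beta=\omega_2/\omega_1<\kappa$. Choose $\theta>1$ with $\theta\max(\beta,\beta^2)<\kappa^2$. Then (2.1) and (2.6) give $\varepsilon\to0$, and Theorem 2.1 applies.

Conversely, fix $\vartheta<\kappa^2/2$ and $M$. Choose $\beta<\kappa$ and $0<\delta<1/5$ with $(1-5\delta)(1-\delta)\beta^2\ge2\vartheta$, and consider $\omega=(a,\beta a)$. By (4.3), $t_b\ge(1-\delta)\beta^2x/b$ for $b\ge b_0(\beta,\delta)$. Hence, for $u>0$,
$$(1-5\delta)h(u,q)\ge2\vartheta\sup_{0<y\le x/b_0}\Big(yu-\frac{y^2q}2\Big)\ge\vartheta\min\Big(\frac{u^2}q,\frac{xu}{b_0}\Big).$$
For sufficiently large $a$, Lemma 4.3 gives (2.6).

(b) Write $\theta=1-5\delta$ and $x=x_n$. By Lemma 4.3, the part of $\rho$ where $g\le\delta^2x^2/2$ is $o(x^2)$.

For the other part, fix an integer $m>\delta^{-3}$. Since $G^{(a)}-a^2x^2/2$ is nonincreasing in $a$, Lemma 4.1(d) gives $g\le\max_{1\le j\le m}G_+^{(j/m)}+x^2/m$. Where $g>\delta^2x^2/2$, it follows that
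$$0<\theta g\le\max_jG^{(j/m)}-\delta^3x^2.$$
Restricting (4.7) at the point $(a,a)$ to $N=1$ gives
$$nE\big[e^{G^{(a)}(X_1,Y_1^2)};\ G^{(a)}\ge0,\ x_nX_1>1\big]\le e^{o(x^2)}.$$
Summing over $a=j/m$ shows that this part of $\rho$ tends to zero. ∎

### 4.4. Proofs of Theorems 3.1 and 3.2

Assume $T(r,\vartheta)$. Let $y=\sqrt n/x$ and $F=\min(\vartheta X^2/Y^2,\,MX/y,\,Mx^2)$. For $0<\ell<Mx^2$,
$$d(\ell y/M)^\nu\ge\ell\,dM^{-1}(n^\alpha/x)^{2-\nu}\ge\ell,$$
provided $x/n^\alpha$ is below a small constant. Thus $P(F>\ell)\le C(M/(\ell y))^re^{-\ell}$. For every $L>0$,
$$\frac n{x^2}E[e^F;X>y]\le e^Ly^2P(X>y)+CM^ry^{2-r}\int_L^\infty\ell^{-r}\,d\ell. \tag{4.10}$$
For Theorem 3.2, take $r=3$, $L=1$, $\theta=2\vartheta/\kappa^2$ and $M=\theta\kappa^2$, and replace $x$ by $\bar x$. Then (2.1) and (4.10) give $\varepsilon=O(\bar x/\sqrt n)$, and Theorem 2.1 applies.

For Theorem 3.1, Theorems 2.2 and 2.3 show that (i) and (ii) are each equivalent to (2.6) for all the sequences considered. Condition (iii) implies (2.6) by (4.10) with $r=2$, on letting $n\to\infty$ and then $L\to\infty$.

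Suppose instead that $T(2,\vartheta)$ fails for some $\vartheta<\kappa^2/2$. Then there are $y_j,m_j$ with
$$1\ge y_j^2P(X>y_j,\ X>m_j|Y|)>je^{-\ell_j},\qquad \ell_j=\min(\vartheta m_j^2,\ y_j^\nu/j).$$
Hence $\ell_j\to\infty$ and $n_j=\lfloor y_j^2/\ell_j\rfloor\to\infty$. We may assume that $n_j$ increases. Put $x_{n_j}=\sqrt{\ell_j}$, and $x_n=\log n$ for other $n$. Then $x_n=o(n^\alpha)$, because
$$x_{n_j}^2/n_j^{2\alpha}\sim(\ell_j/y_j^\nu)^{1+2\alpha}\to0.$$
Choose $M>1$ with $M\vartheta<\kappa^2/2$. At $n=n_j$, the exponent in (2.6), with $M\vartheta$ in place of $\vartheta$, is at least $M\ell_j$ on the event above. So the left side of (2.6), divided by $x_n^2$, is at least $e^{(M-1)\ell_j}/(2\ell_j^2)\to\infty$. Thus (2.6) fails. ∎

## Appendix A. Proofs of the Propositions and Corollary 2.1

### A.1. Two lemmas

Let $M_i=\bar x\max(|X_i|,|Y_i|)$, $B_i=\{M_i>1\}$ and $g_i=g(\hat X_i,Y_i^2)$. Let $\Delta_i$ be the contribution of index $i$ to $\Delta$. Since $g_i\le D$ when $\bar xX_i\le1$,
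$$E[M_i^3;B_i^c]+E[M_i^2+e^{\theta g_i};B_i]\le A\Delta_i,\qquad EM_i^2\le\Delta_i+\Delta_i^{2/3}. \tag{A.1}$$
In this Appendix, $S'=\sum X_i1_{B_i^c}$, $Q'=\sum Y_i^21_{B_i^c}$ and $W_i=t\hat X_i-sY_i^2$.

Consider pairs with $0\le t\le2z+1$ and $0\le s\le2xt$. If $z<1/\eta$, call all of them *admissible*; then $W_i\le A$. If $z\ge1/\eta$, call such a pair admissible when
$$t\le\theta(1-\eta)t_b\quad\text{and}\quad s\ge tx/(2b)\qquad\text{for some }b>0;$$
then $W_i\le\theta g_i$ by Lemma 4.1(a).

For $z\ge1/\eta$, let
$$\mathcal B=\{|t-z|\le\eta_1z,\ |s-xz/2|\le\eta_1z^2\}.$$
Because $t_b/z\to1$ as $b\to1$, uniformly under (2.3), we can choose the constant $\eta_1\in(0,1/4)$ so that the box with $2\eta_1$ in place of $\eta_1$ is admissible. With $F_i=z|\hat X_i|+z^2Y_i^2$, this gives
$$W_i+\eta_1F_i\le\theta g_i\qquad\text{for }(t,s)\in\mathcal B. \tag{A.2}$$
Let $K_1$ be $K$ computed from $X_i\wedge1$.

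**Lemma A.1.** (a) *For admissible $(t,s)$, $K(t,s)=t^2/2-s+O(\Delta)$.*

(b) *Let $z\ge1/\eta$ and $(t,s)\in\mathcal B$. If $|t'|\le2z$ and $|s'|\le2Dz^2$, then*
$$E_{t,s}(t'\hat S-s'V^2)=t't-s'+O(\Delta),\qquad \operatorname{Var}_{t,s}(t'\hat S-s'V^2)=t'^2+O(\Delta).$$
*Also $\sum E_{t,s}(F_i^3+F_i^4)\le A\Delta$ and $0\le K(t,s)-K_1(t,s)\le A\hat\varepsilon$.*

*Proof.* Let $m_i=Ee^{W_i}$. We have $E\hat X_i\ge-1/\max(1,\eta z)$, so Jensen's inequality and (2.3) give $m_i\ge1/A$. Taylor expansion on $B_i^c$, together with (A.1) and $EX_i=0$, gives
$$m_i=1+t^2EX_i^2/2-sEY_i^2+O(\Delta_i).$$
In case (b), (A.2) gives $E[(1+F_i^4)e^{W_i};B_i]\le A\Delta_i$. Hence $E(F_i^3+F_i^4)e^{W_i}\le A\Delta_i$, and for $Z_i=t'\hat X_i-s'Y_i^2$,
$$EZ_ie^{W_i}=t'tEX_i^2-s'EY_i^2+O(\Delta_i),\qquad EZ_i^2e^{W_i}=t'^2EX_i^2+O(\Delta_i).$$

If $\Delta_i\le1$, then $m_i-1$ and these two moments are $O(\Delta_i^{2/3})$. So taking $\log m_i$, dividing by $m_i$ and centering all introduce errors $O(\Delta_i)$. If $\Delta_i>1$, then $\log m_i$, the first two tilted moments and the proposed main terms are each $O(\Delta_i)$. Summing over $i$ proves all but the last assertion.

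Finally, truncating at $1$ decreases $m_i$ by at most $E[e^{W_i};X_i>1]\le Ae^{-\eta_1z}\Delta_i$, by (A.2). These amounts total at most $A\hat\varepsilon$, and $m_i\ge1/A$. ∎

**Lemma A.2.** *Let $(T_i,H_i)$ be independent centered vectors with finite fourth moments. Let $T,H$ be their sums, and let $\sigma^2=ET^2>0$. For $a\ge0$ and real $y$,*
$$P(y-aH^2\le T<y)\le\frac2{\sigma^3}\sum E|T_i|^3+\frac a\sigma\Big(5EH^2+\frac1{\sigma^2}\sum ET_i^2H_i^2\Big).$$

*Proof.* By scaling, take $\sigma=1$. Theorem 2.1 of Chen and Shao (2007) gives
$$\sup_y|P(T+R\le y)-P(T\le y)|\le2\sum E|T_i|^3+E|TR|+\sum E|T_i(R-R_i)|,$$
where $R$ is a function of the independent observations and $R_i$ is a function of all but the $i$th. Take $R=aH^2$ and $R_i=a(H-H_i)^2$. The claim follows from $|u|\le(1+u^2)/2$ and
$$ET^2H^2\le\sum ET_i^2H_i^2+3EH^2,\qquad \sum E|T_iH_i|\,E|H-H_i|\le EH^2.\qquad∎$$

### A.2. Proofs of Propositions 4.1 and 4.2

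By Lemma A.1(a), whenever $(t,tx/(2b))$ is admissible,
$$f(t,b)=tz_b-t^2/2+O(\Delta). \tag{A.3}$$
For $b<1/4$, monotonicity of $K$ in $s$ gives
$$f(z,b)\ge zc-K(z,2xz)=z^2/2+xz+O(\Delta). \tag{A.4}$$

*Proposition 4.1.* Here $K=K_1$ and $\Delta=O(\hat\varepsilon)$. Taking $t=z$ in (A.3) and using (A.4) gives $I\ge z^2/2-A\Delta$. The concave function $f(\cdot,1)$ is smaller at $z+1$ than at $z$. So (A.3) also gives $I\le z^2/2+A\Delta$.

Outside an event of probability $O(\Delta)$, we have $S=\hat S=S'$ and $V^2=Q'$. Let $T$ and $H$ be the centered versions of $S'-xQ'/2$ and $Q'$. By (A.1), $ET^2=1+O(\Delta)$, while $\sum E|T_i|^3$, $EH^2$ and $\sum ET_i^2H_i^2$ are $O(\Delta)$. Moreover,
$$S'-x\sqrt{Q'}-c=T-z+O(\Delta)+\tfrac x2(\sqrt{Q'}-1)^2,\qquad (\sqrt{Q'}-1)^2\le2H^2+A\Delta^2.$$
The Berry–Esseen theorem and Lemma A.2 complete the proof. ∎

*Proposition 4.2.* Choose a constant $\eta_2\in(0,1/2)$ such that $|t-z|\le\eta_2z$ and $|b-1|\le\eta_2$ imply $(t,tx/(2b))\in\mathcal B$ and $z_b\le(1+\eta_2/2)z$.

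Let $|b-1|\le\eta_2$. By concavity and (A.3), $f(\cdot,b)$ attains its maximum inside $|t-z|<\eta_2z$, with value $z_b^2/2+O(\Delta)$. The maximizer is smooth in $b$, since $\partial_t^2f<0$ there by Lemma A.1(b).

If $b\ge1/4$ and $|b-1|\ge\eta_2$, then $y_b\ge z_b/A$. Take the admissible value $t=t_b+d$, where $d=\min\{(\theta(1-\eta)-1)t_b,\ y_b\}$. By (4.3),
$$tz_b-t^2/2=z^2/2+dy_b-d^2/2\ge z^2/2+z^2/A.$$
Together with (A.4), this shows that $\inf_b\sup_tf$ equals $z^2/2+O(\Delta)$ and is attained at an interior point $(t,b)$ of the rectangle above. Both partial derivatives of $f$ vanish there, which gives the two moment identities. Lemma A.1(b) then yields $b^2=1+O(\hat\varepsilon)$ and $t=xb+c+O(z\hat\varepsilon)$.

Let $f_1$ be $f$ computed from $K_1$. Then $f_1\ge f$ everywhere, so $I\ge f(t,b)$. On the rectangle, $f_1\le f+A\hat\varepsilon$. Hence the concave function $f_1(\cdot,b)$ also attains its maximum there, and $I\le f(t,b)+A\hat\varepsilon$. ∎

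### A.3. Proof of Proposition 4.3

Take $t,s,b$ from Proposition 4.2 and write $P^*=P_{t,s}$. The variables
$$T=t\hat S-sV^2-t(c+xb/2),\qquad H=z^2(V^2-b^2)$$
are centered under $P^*$, and $dP=e^{-f(t,b)-T}dP^*$. For small $c_1$,
$$t(\hat S-xV-c)=T+s(V-b)^2,\qquad 0\le s(V-b)^2\le DH^2/z^2. \tag{A.5}$$
By Lemma A.1, $\sigma^2=E^*T^2=z^2(1+O(\hat\varepsilon))$. For the centered summands $T_i,H_i$,
$$\sum E^*|T_i|^3+E^*H^2+\sum E^*T_i^2H_i^2\le A\Delta.$$
The Berry–Esseen theorem and integration by parts give
$$E^*[e^{-T};T\ge0]=e^{\sigma^2/2}\bar\Phi(\sigma)+O(\hat\varepsilon/z)=e^{z^2/2}\bar\Phi(z)\{1+O(\hat\varepsilon)\}.$$
Here we used that $e^{u^2/2}\bar\Phi(u)$ has order $1/u$ and derivative $O(u^{-2})$ for $u\ge1$. By (A.5), this proves the lower bound.

Put $\eta_3=\min\{\eta,\eta_1/(80D)\}$. For the upper bound it suffices to show that
$$E^*\big[e^{-T};\ -DH^2/z^2\le T<0,\ |H|\le2\eta_3z^2\big]\le A\hat\varepsilon/z.$$
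The part with $|H|\le z$ is at most $Ae^D\Delta/z^3\le A\hat\varepsilon/z$, by Lemma A.2. The rest is at most $\sum_{1\le j\le2\eta_3z}R_j$, where
$$R_j=e^{4Dj^2}P^*(-4Dj^2\le T<0,\ |H|>jz).$$
For $|\lambda|\le\eta_1/2$, tilting $P^*$ by $e^{\lambda H}$ gives $P_{t,s-\lambda z^2}$, whose parameters lie in $\mathcal B$. The variance of $H$ under each of these measures is $O(\Delta)$. Therefore $\log E^*e^{\lambda H}\le A\lambda^2\Delta$.

If $\Delta\le1$, apply Markov's inequality to $\cosh(\eta_1H/2)-1$. This gives $P^*(|H|>jz)\le A\Delta e^{-\eta_1jz/2}$. Since $4Dj^2\le\eta_1jz/10$,
$$\sum R_j\le A\Delta e^{-\eta_1z/4}\le A\hat\varepsilon/z.$$

If $\Delta>1$, take $\lambda=\min\{j/(z\sqrt{\hat\varepsilon}),\ \eta_1/2\}$. For small $c_1$, both $4Dj^2$ and $A\lambda^2\Delta$ are at most $\lambda jz/4$. Under $P_{t,s\mp\lambda z^2}$, Lemma A.1 and the Berry–Esseen theorem bound the probability of $-4Dj^2\le T<0$ by $Aj^2/z$. Consequently
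$$\sum R_j\le\frac Az\sum_{j\ge1}j^2\exp\Big\{-\frac j2\min\Big(\hat\varepsilon^{-1/2},\frac{\eta_1z}2\Big)\Big\}\le\frac Az(\hat\varepsilon+z^{-2})\le\frac{A\hat\varepsilon}z.\qquad∎$$

### A.4. Proof of Proposition 4.4

Put
$$U=\sum(\hat X_i)_+1_{B_i},\qquad Q=\sum Y_i^21_{B_i},\qquad \Gamma=\sum g_i1_{B_i}.$$
Take $\zeta$ from Lemma 4.1(c) with $\eta'=\eta_3/2$, and let $\delta=\min\{\eta_3/2,\ \zeta/(6D)\}$.

For small $c_1$, $|EQ'-1|\le\delta/2$. The variable $H'=z^2(Q'-EQ')$ has summands bounded by $D^2$ and variance $O(\Delta)$. Hence $E\cosh(2H'/\delta)\le e^{A\Delta}$, and
$$P(|Q'-1|>\delta)\le\frac{e^{A\Delta}-1}{\cosh(z^2)-1}\le A\Delta e^{A\Delta-z^2}. \tag{A.6}$$

Suppose that the event in the proposition occurs and $|Q'-1|\le\delta$. Then $U\ge\eta'z$ or $Q\ge\eta'$, so some $B_i$ occurs. Also
$$S'+x\delta\ge x\sqrt{1+Q}+c-U.$$
By Lemma 4.1(b) and (c), $G(U,Q)\le\theta\Gamma-\zeta z^2$. Thus $y=\min\{(S'+x\delta)_+,2z\}$ satisfies
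$$y^2/2+\theta\Gamma\ge(1/2+\zeta)z^2.$$
Round $y$ down to a multiple $t$ of $\delta z$. Then $tS'-t^2/2\ge y^2/2-3D\delta z^2$, so
$$tS'+\theta\Gamma\ge t^2/2+(1+\zeta)z^2/2. \tag{A.7}$$
There are at most $1+2/\delta$ possible values of $t$. For each of them, independence and (A.1) give
$$E\Big[e^{tS'+\theta\Gamma};\ \bigcup_iB_i\Big]\le\sum_iE[e^{\theta g_i};B_i]\prod_{j\ne i}\Big(1+\frac{t^2}2EX_j^2+A\Delta_j\Big)\le A\Delta e^{t^2/2+A\Delta}.$$
By (A.6), (A.7) and Markov's inequality, the required probability is at most $A\Delta e^{A\Delta-(1+\zeta)z^2/2}$. Proposition 4.2 gives $\bar\Phi(z)\Psi\ge(Az)^{-1}e^{-z^2/2-A\Delta}$. The ratio is therefore at most
$$A\hat\varepsilon z^3e^{(A\hat\varepsilon-\zeta/2)z^2}\le A\hat\varepsilon.$$

The only properties of $\hat X_i$ used in bounding the probability are (A.1) and $\hat X_i=X_i$ on $B_i^c$. They hold for $X_i$ itself, with $\Lambda+\rho$ in place of $\Delta$. This proves the second assertion. ∎

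### A.5. Proof of Corollary 2.1

For $z<1/\eta$, use Proposition 4.1 and $\log\Psi_x^*=O(L_{3,n})$. Otherwise take $t,s,b$ from Proposition 4.2, and let $\delta_{x,i},\rho_i$ be the summands of $\delta_x,\rho$.

We have $|m_i-1|\le A(EM_i^2+\rho_i)$ and $EM_i^2\le\delta_{x,i}+\delta_{x,i}^{1/2}$. Since $m_i\ge1/A$,
$$|\log m_i-(m_i-1)|\le A\min\{|m_i-1|,|m_i-1|^2\}\le A(\delta_{x,i}+\rho_i).$$
Expanding $m_i$ one order further than in Lemma A.1 therefore gives
$$f(t,b)=tz_b-\frac{t^2}2-\sum E\Big[\frac{t^3X_i^3}6-tsX_iY_i^2;\ B_i^c\Big]+O(\delta_x+\rho).$$
Here $tz_b-t^2/2=z^2/2+O(\hat\varepsilon\Delta)$. Replacing $(t,s)$ by $(z,xz/2)$ in the sum costs $O(\hat\varepsilon\Delta)$, and removing $B_i^c$ costs $O(\delta_x)$.

Finally, $\psi(u)\le|u|\phi(u)^{1/2}$, so the Cauchy–Schwarz inequality gives $\Lambda^2\le2\bar x^2\delta_x$. Hence $\hat\varepsilon\Delta\le A(\delta_x+\rho)$. Thus $\log\Psi=\log\Psi_x^*+O(\delta_x+\rho+\varepsilon)$, and (2.4) completes the proof. ∎
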